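\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ckh}{\mathcal{C}_{kh}}
\newcommand{\Wkh}{\mathcal{W}_{kh}}
\newcommand{\Rkh}{\mathcal{R}_{kh}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\spn}{span}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of global bifurcation for finite-depth capillary-gravity waves with constant vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider steady periodic water waves on a two-dimensional flow of constant vorticity and finite depth, subject to gravity and surface tension. De Boeck showed that global curves and continua of such waves, whose profiles are allowed to overhang, bifurcate from the laminar flows. We give a short proof of his theorem. An integrating factor shows that, for every solution, the derivative of the conformal map is an exponential determined by the angle of the surface. This angle solves a compact, real-analytic fixed point equation on an entire Banach space, to which the theorems of Dancer and Rabinowitz apply in their most basic form.
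\end{abstract}

\section{Introduction}

Conformal mappings have long been used to transfer the problem of irrotational water waves to a fixed domain. There are then two natural unknowns: the elevation of the free surface, and the angle that the surface makes with the horizontal. The second choice goes back to Levi-Civita \cite{LC}; for its use in the presence of surface tension see \cite{OS}.

For flows with vorticity, waves of large amplitude were constructed by Constantin and Strauss \cite{CS}. Capillary-gravity waves whose profiles are graphs were later obtained in \cite{Mat,Walsh}. Overhanging profiles became accessible when Constantin and Varvaruca \cite{CV} extended the conformal method to constant vorticity, taking the elevation as the unknown. In that setting Martin \cite{M} proved local bifurcation of capillary-gravity waves, and de Boeck \cite[Theorem 3.3]{dB} proved global bifurcation. Wahl\'en and Weber \cite{WW} subsequently obtained global continua for general vorticity.

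Both \cite{dB} and \cite{WW} solve Bernoulli's condition for the second derivative of the elevation and apply bifurcation theory to the resulting equation. This has two costs. First, the return to Bernoulli's condition involves dividing by the derivative of the conformal map, which must be known to have no zeros in the strip. This is taken as a requirement in \cite{dB}, and is deduced in \cite[Lemma 3.1]{WW} for surfaces that meet neither themselves nor the bed. Second, the nonlinear operator is defined only on an open set, and its compactness estimates degenerate at the boundary. One therefore needs an exhaustion of that set and versions of the bifurcation theorems that account for its boundary.

Here we apply bifurcation theory to the angle instead. Every periodic function of mean zero is the angle of a regular surface, given by an explicit exponential formula, and an integrating factor shows that every solution of de Boeck's equation arises in this way. Both facts follow from one elementary inequality, \eqref{pos} below. The absence of zeros is then automatic, and the fixed point equation is posed on a whole Banach space, so there is no exhaustion and no boundary to consider. We also do not need the bound from \cite{M} on the dimension of the kernel, which is used in \cite{dB}. Apart from the standard properties of the Hilbert transform on a strip, the proof relies only on the two abstract bifurcation theorems.

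The choice of unknown is not new in itself. De Boeck \cite{dB2} relates the elevation to the angle in infinite depth, in order to linearise about Crapper's waves. Ambrose, Strauss and Wright \cite{ASW} use the tangent angle to write a vortex sheet problem in the form `identity plus compact'. Closest to our formulation is that of Zhang, Zhang and Zhu \cite{ZZZ} for rotating drops: they write the derivative of the Riemann map as a normalised exponential and obtain a compact fixed point equation on an open set of univalent maps. The elimination of the Bernoulli constant by averaging, and the restriction to a smaller period at a multiple eigenvalue, are taken from \cite{dB}. What we add is the identification of all solutions of de Boeck's equation with the fixed points of an everywhere defined map, and the proof that results from it.

In \S2 we describe the problem and pass to the angle. In \S3 we state and prove the global bifurcation theorem.

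\section{The free boundary problem}

Throughout, $h,k>0$, $g,\gamma\in\R$, $\si\ne0$ and $\al\in(0,1)$ are fixed. The fluid occupies a domain $\Omega$ in the $(X,Y)$-plane, $2\pi/k$-periodic in $X$, between a flat bed $\mathcal{B}$ and a free surface $\mathcal{S}$. The latter is a regular curve of class $C^{2,\al}$ with signed curvature $\kappa$. In a frame moving with the wave, the stream function $\psi$ satisfies
\begin{equation}\label{form}
\Delta\psi=-\gamma\ \text{ in }\Omega,\qquad \psi=-m\ \text{ on }\mathcal{B},\qquad \psi=0\ \text{ and }\ |\nabla\psi|^2+2gY-2\si\kappa=Q\ \text{ on }\mathcal{S}.
\end{equation}
Here $\gamma$ is the vorticity, $g$ the acceleration of gravity, $\si$ the coefficient of surface tension, $m$ the relative mass flux and $Q$ the Bernoulli constant. We use $m$ interchangeably with
$$\la=\frac mh-\frac{\gamma h}2 .$$

Let $[f]$ be the mean of a $2\pi$-periodic function $f$, and let $C^{p,\al}_{2\pi,0}$ be the space of real $2\pi$-periodic functions of class $C^{p,\al}$ with $[f]=0$. We write $D$ for differentiation and $D^{-1}$ for the primitive of mean zero. We put $E=C^{2,\al}_{2\pi,0}$ and denote its norm by $\|\cdot\|$.

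\subsection{The conformal reformulation}

The Hilbert transform for the strip $\Rkh=\{x+iy:-kh<y<0\}$ is given by
$$\Ckh\cos jt=\coth(jkh)\sin jt,\qquad \Ckh\sin jt=-\coth(jkh)\cos jt\qquad(j\in\N).$$
We set $Hu=\Ckh u+iu$. Let $\A$ be the real algebra of $2\pi$-periodic functions in $C^{0,\al}(\overline{\Rkh})$ that are holomorphic in $\Rkh$ and real on the line $y=-kh$. We identify these functions with their values on the real axis. It is known \cite{CV} that $\Ckh$ is bounded on each $C^{p,\al}_{2\pi,0}$ and that $Hu\in\A$ for $u\in C^{0,\al}_{2\pi,0}$.

By Cauchy's theorem, a function $F\in\A$ has the same mean on both edges of the strip. Hence (cf.\ \cite[\S2.2]{CSV})
\begin{equation}\label{rep}
[F]\in\R\qquad\text{and}\qquad F=[F]+H(\imag F),
\end{equation}
the second statement because $F-H(\imag F)$ is real on both edges and therefore constant.

For $w\in E$ define
$$B=B(w)=1+Hw',\qquad \Wkh(w)=|B|^2=w'^2+(1+\Ckh w')^2,$$
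and let $\U=\{w\in E:\Wkh(w)>0\text{ on }\R\}$. For $w\in\U$ put
\begin{align}
q&=\la+\frac\gamma k\left(\frac{[w^2]}{2kh}+\Ckh(ww')-w-w\Ckh w'\right),\nonumber\\
R&=\frac1{2\si k}\left\{\frac{q^2}{|B|}-\left(Q-\frac{2gw}k\right)|B|\right\}.\label{Rdef}
\end{align}

These expressions have the following meaning \cite{CV,M}. If $\Omega$ has conformal mean depth $h$ and its bed is placed at $Y=-h$, then it is the image of $\Rkh$ under a conformal map with boundary values $k^{-1}(t+Hw(t))$, for some $w\in\U$. The derivative $B/k$ of this map has no zeros in $\overline{\Rkh}$, and \eqref{form} becomes
\begin{equation}\label{bern}
\imag\frac{B'}B=R .
\end{equation}
Conversely, a solution of \eqref{bern} gives a solution of \eqref{form} if $w>-kh$ and $t\mapsto t+Hw(t)$ is injective. As in \cite{dB}, these two conditions are not imposed during the analysis.

The theorem in \cite{dB} is stated for the equation
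\begin{equation}\label{dB}
w''=w'\,\Ckh R+(1+\Ckh w')R,\qquad\text{where}\quad Q=Q(\la,w):=\frac1{[\,|B|\,]}\left[\frac{q^2}{|B|}+\frac{2gw}k|B|\right].
\end{equation}
This value of $Q$ is the only one for which $[R]=0$. By a \emph{solution} we mean a pair $(\la,w)$, or $(m,w)$, in $\R\times\U$ that satisfies \eqref{dB}.

\subsection{A reformulation in terms of the angle}

For $\theta\in E$, the function $H\theta$ is real with mean zero on the lower edge of the strip. Computing the mean of $e^{H\theta}\in\A$ on that edge, and using $e^x\ge1+x$, we obtain
\begin{equation}\label{pos}
[e^{H\theta}]\ge1\qquad\text{for every }\theta\in E.
\end{equation}
We may therefore define
\begin{equation}\label{maps}
\Phi(\theta)=D^{-1}\imag\frac{e^{H\theta}}{[e^{H\theta}]}\quad(\theta\in E),\qquad\qquad \Theta(\la,w)=D^{-1}R\quad(\la\in\R,\ w\in\U),
\end{equation}
where $R$ is evaluated at $Q=Q(\la,w)$. Since $R\in C^{1,\al}_{2\pi,0}$, the map $\Theta$ takes values in $E$. By \eqref{rep},
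\begin{equation}\label{exp}
B(\Phi(\theta))=\frac{e^{H\theta}}{[e^{H\theta}]} .
\end{equation}
Thus $\Phi$ maps all of $E$ into $\U$, and $\Phi(\theta)$ is the elevation of a surface with tangent angle $\theta$.

\begin{thm}\label{equiv}
For $(\la,w)\in\R\times\U$ the following are equivalent:
\begin{enumerate}[\upshape(a)]
\item $(\la,w)$ satisfies \eqref{dB};
\item $w=\Phi(\Theta(\la,w))$;
\item $B$ has no zeros in $\overline{\Rkh}$, and \eqref{bern} holds for some $Q\in\R$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\theta=\Theta(\la,w)$. Statement (a) says that $F=B'-B\,H\theta'\in\A$ has zero imaginary part on the real axis. In that case $F$ is constant by \eqref{rep}, and taking means in
$$\big(Be^{-H\theta}\big)'=Fe^{-H\theta}$$
gives $F=0$ by \eqref{pos}. As $[B]=1$, it follows that $B=e^{H\theta}/[e^{H\theta}]$. Taking imaginary parts gives (b).

If (b) holds, then \eqref{exp} shows that $B$ has no zeros and that $\imag(B'/B)=\theta'=R$, which gives (c).

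If (c) holds, then $B'/B\in\A$, and its real part $(\log|B|)'$ has mean zero. So \eqref{rep} gives $[R]=0$ and $B'=B\,HR$. The imaginary part of this identity is (a).
\end{proof}

\section{Global Bifurcation}

Define $G:\R\times E\to E$ by $G(\la,\theta)=\Theta(\la,\Phi(\theta))$, and consider the equation
\begin{equation}\label{fix}
\theta=G(\la,\theta).
\end{equation}
By the equivalence of (a) and (b) in Theorem \ref{equiv}, the maps
\begin{equation}\label{corr}
(\la,\theta)\mapsto(\la,\Phi(\theta))\qquad\text{and}\qquad(\la,w)\mapsto(\la,\Theta(\la,w))
\end{equation}
are mutually inverse bijections between the pairs satisfying \eqref{fix} and the solutions of \eqref{dB}. Since $\Phi(0)=0$ and $\Theta(\la,0)=0$, they match $\theta=0$ with $w=0$.

We shall apply two standard theorems to \eqref{fix}. We need them only for a map $G$ defined on all of $\R\times Z$, where $Z$ is a real Banach space, under the following hypotheses.
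\begin{enumerate}[(H1)]
\item $G:\R\times Z\to Z$ is real-analytic, maps bounded sets to relatively compact sets, and satisfies $G(\la,0)=0$ for all $\la$.
\item The operators $L(\la)=I-\partial_zG(\la,0)$ have a common eigenvector $z^*$, whose eigenvalue $\Lambda(\la)$ has a simple zero at $\la^*$. Moreover, $\ker L(\la^*)=\spn\{z^*\}$ and $z^*\notin\im L(\la^*)$.
\end{enumerate}

\begin{thm}[Dancer \cite{D}, Buffoni and Toland \cite{BT}]\label{dancer}
Under \textup{(H1)} and \textup{(H2)} there is a continuous curve $(\la_s,z_s)$, $s\in\R$, satisfying $z_s=G(\la_s,z_s)$, with the following properties, which determine it up to reparameterisation:
\begin{enumerate}[\upshape(1)]
\item $(\la_0,z_0)=(\la^*,0)$;
\item $z_s=sz^*+o(s)$ as $s\to0$;
\item for some $\eps>0$, the pairs with $z=G(\la,z)\ne0$ in some neighbourhood of $(\la^*,0)$ are exactly the $(\la_s,z_s)$ with $0<|s|<\eps$;
\item the curve has a real-analytic reparameterisation near each of its points;
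\item either $|\la_s|+\|z_s\|\to\infty$ as $s\to\pm\infty$, or the curve is periodic in $s$.
\end{enumerate}
\end{thm}

\begin{thm}[Rabinowitz \cite{R}]\label{rab}
Under \textup{(H1)} and \textup{(H2)}, the connected component of $(\la^*,0)$ in the closure of $\{(\la,z):z=G(\la,z)\ne0\}$ is unbounded or contains a point $(\la',0)$ with $\la'\ne\la^*$.
\end{thm}

Theorem \ref{dancer} is a special case of \cite[Theorem 6]{CSV}. Indeed, (H1) makes $I-\partial_zG$ Fredholm of index zero and makes closed bounded sets of fixed points compact, while (H2) gives the transversality condition $L'(\la^*)z^*=\Lambda'(\la^*)z^*\notin\im L(\la^*)$. Theorem \ref{rab} is a special case of \cite[Theorem II.3.3]{K}. The crossing number is odd because, by (H2), the eigenvalue $\Lambda$ is algebraically simple at $\la^*$ and changes sign there.

To state the main theorem, let $X_p$ be the space of even $2\pi/p$-periodic functions in $E$. Call $m\in\R$ \emph{critical} if it is one of the numbers
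\begin{equation}\label{crit}
m_\pm(j)=\frac{h^2\gamma}2-\frac{h\gamma\tanh(jkh)}{2kj}\pm h\sqrt{\frac{\gamma^2\tanh^2(jkh)}{4k^2j^2}+\frac{k^2j^2\si+g}{kj}\tanh(jkh)},\qquad j\in\N .
\end{equation}

\begin{thm}[de Boeck \cite{dB}]\label{main}
For every $m\in\R$ there is a laminar flow of depth $h$, vorticity $\gamma$ and relative mass flux $m$, corresponding to the solution $(m,0)$. If $m$ is not critical, then all solutions in some neighbourhood of $(m,0)$ in $\R\times E$ are laminar.

If $m^*$ is critical, then $J=\{j\in\N:m^*=m_+(j)\text{ or }m^*=m_-(j)\}$ is finite. Choose $n,p\in\N$ with $J\cap p\N=\{n\}$, for instance $n=p=\max J$. Put $X^*=X_p$, and suppose that
\begin{equation}\label{simple}
m_+(n)\ne m_-(n).
\end{equation}
Then there is a continuous curve of solutions $\mathscr{C}_{m^*}=\{(m_s,w_s):s\in\R\}$ in $\R\times(X^*\cap\,\U)$, unique up to reparameterisation, such that
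\begin{enumerate}[\upshape(i)]
\item $(m_0,w_0)=(m^*,0)$;
\item $w_s(t)=s\cos nt+o(s)$ in $E$ as $s\to0$;
\item for some $\eps>0$, the solutions with $w\ne0$ in some neighbourhood of $(m^*,0)$ in $\R\times X^*$ are exactly the $(m_s,w_s)$ with $0<|s|<\eps$;
\item $\mathscr{C}_{m^*}$ has a real-analytic reparameterisation near each of its points;
\item either
\begin{equation}\label{blow}
\min\left\{\frac1{1+|m_s|+\|w_s\|},\ \min_{t\in\R}\Wkh(w_s)(t)\right\}\to0\qquad\text{as }s\to\pm\infty,
\end{equation}
or $(m_s,w_s)$ is periodic in $s$.
\end{enumerate}
Furthermore, let $\mathcal{C}_{m^*}$ be the connected component of $(m^*,0)$ in the closure of the set of solutions in $\R\times X^*$ with $w\ne0$. Then $\mathcal{C}_{m^*}$ contains $\mathscr{C}_{m^*}$, and either
\begin{enumerate}[\upshape(I)]
\item $\mathcal{C}_{m^*}$ is unbounded, or
\item $\mathcal{C}_{m^*}$ contains a sequence $(m^{(l)},w^{(l)})$ such that \textup{(A)} $\min_t\Wkh(w^{(l)})(t)\to0$, or \textup{(B)} $(m^{(l)},w^{(l)})\to(m',0)$ for some $m'\ne m^*$.
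\end{enumerate}
\end{thm}

\begin{rem}
Condition \eqref{simple} holds automatically when $g\ge0$ and $\si>0$. For other signs it is also assumed in \cite{dB}, where it is introduced during the proof. The remark at the end of this paper shows that it cannot be omitted.

If $J=\{n\}$ one may take $p=1$, so that $X^*$ consists of all even functions in $E$. If $J=\{n_1,n_2\}$ with $n_1<n_2$ and $n_1\nmid n_2$, the choices $n=p=n_1$ and $n=p=n_2$ give the two curves described in the final remark of \cite{dB}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Analyticity and compactness.} The maps $\Phi:E\to C^{3,\al}_{2\pi,0}$ and $\Theta:\R\times\U\to E$ are built from bounded linear operators, products and exponentials in H\"older algebras, the powers $\Wkh(w)^{\pm1/2}$ of a positive function, and division by positive means. They are therefore real-analytic. For the same reason, $\Theta$ is bounded on any set on which
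$$N(\la,w)=|\la|+\|w\|+\frac1{\min_t\Wkh(w)(t)}$$
is bounded.

If $\theta$ ranges over a bounded subset of $E$, then $\Phi(\theta)$ is bounded in $C^{3,\al}$ by \eqref{pos}, and \eqref{exp} gives
$$|B(\Phi(\theta))|\ge\exp\big(-2\max|\Ckh\theta|\big).$$
As $C^{3,\al}_{2\pi,0}$ embeds compactly in $E$, the functions $\Phi(\theta)$ then stay in a compact subset of $\U$. Hence $G$ satisfies (H1) with $Z=E$. The same bounds show that, under \eqref{corr},
\begin{equation}\label{bounded}
\text{a set of fixed points is bounded if and only if $N$ is bounded on the corresponding solutions.}
\end{equation}

\emph{Linearisation.} Up to errors of second order in $\theta$ or $w$,
$$\Phi(\theta)=D^{-1}\theta,\qquad |B|=1+\Ckh w',\qquad q=\la-\frac{\gamma w}k,\qquad Q(\la,w)=\la^2,$$
the last because $w$ and $\Ckh w'$ have mean zero. Substituting in \eqref{Rdef}, we find that the linear part of $R$ is $(\si k^2)^{-1}\{(g-\gamma\la)w-k\la^2\Ckh w'\}$. It follows that $L(\la)=I-\partial_\theta G(\la,0)$ is the Fourier multiplier that multiplies $\cos jt$ and $\sin jt$ by
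\begin{equation}\label{symbol}
\Lambda_j(\la)=1+\frac{g-\gamma\la-\la^2kj\coth(jkh)}{\si k^2j^2}.
\end{equation}
The two roots of this quadratic in $\la$ correspond to $m=m_\pm(j)$.

The laminar flow is $\psi=\la Y-\gamma Y^2/2$ in $-h<Y<0$, with $Q=\la^2$ and $w=0$. If $m$ is not critical, then $L(\la)$ is injective, and so invertible by the Fredholm alternative. By the implicit function theorem, all fixed points near $(\la,0)$ have $\theta=0$. Since $\Theta$ is continuous, all solutions near $(\la,0)$ have $w=0$.

Now let $\la^*$ correspond to a critical value $m^*$. The set $J=\{j:\Lambda_j(\la^*)=0\}$ is finite because $\Lambda_j(\la^*)\to1$ as $j\to\infty$. Let $Z$ be the space of odd $2\pi/p$-periodic functions in $E$. The operators $D$, $D^{-1}$ and $\Ckh$ reverse parity and preserve periods, so $\Phi$ maps $Z$ into $X^*$ and $\Theta$ maps $\R\times(X^*\cap\,\U)$ into $Z$. Thus (H1) holds on $Z$. So does (H2), with $z^*=-n\sin nt$ and $\Lambda=\Lambda_n$. Indeed, the kernel of $L(\la^*)$ in $Z$ is spanned by $z^*$ because $J\cap p\N=\{n\}$; the functions in its range have no $n$th Fourier mode; and the zero of $\Lambda_n$ is simple by \eqref{simple}.

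\emph{The curve.} Let $(\la_s,\theta_s)$ be the curve given by Theorem \ref{dancer}, and put $w_s=\Phi(\theta_s)$. Both maps in \eqref{corr} are real-analytic, and
$$\Phi'(0)z^*=\cos nt,\qquad \partial_w\Theta(\la^*,0)\cos nt=\partial_\theta G(\la^*,0)z^*=z^*.$$
So a curve of fixed points has properties (1)--(4) if and only if the corresponding curve of solutions has properties (i)--(iv). Since \eqref{blow} says that $N(\la_s,w_s)\to\infty$, properties (5) and (v) are equivalent by \eqref{bounded}. This proves both the existence and the uniqueness of $\mathscr{C}_{m^*}$.

\emph{The continuum.} The set of $s$ near which $w_s$ vanishes identically is open, is closed by (iv), and omits $0$ by (ii). It is therefore empty. So every point of $\mathscr{C}_{m^*}$ is a limit of solutions with $w\ne0$, and $\mathscr{C}_{m^*}\subset\mathcal{C}_{m^*}$.

Finally, the first map in \eqref{corr} is continuous, so it sends the component in Theorem \ref{rab} into $\mathcal{C}_{m^*}$. If that component is unbounded, then $N$ is unbounded on its image by \eqref{bounded}, which gives (I) or (II)(A). Otherwise $\mathcal{C}_{m^*}$ contains a point $(m',0)$ with $m'\ne m^*$, which gives (II)(B).
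\end{proof}

\begin{rem}
Without \eqref{simple} there may be no bifurcation at all. Take $\gamma=0$ and $g=-\si k^2$, so that $m_+(1)=m_-(1)=0$. Then \eqref{fix} reads
$$\theta'=\frac\mu{|B|}-(c+w)|B|,\qquad w=\Phi(\theta),\qquad\mu=\frac{\la^2}{2\si k},$$
where the constant $c$ gives the right-hand side mean zero. Regard $\mu$ as a free real parameter. Then $\Lambda_j=1-j^{-2}-2\mu j^{-1}\coth(jkh)$, and the analytic Crandall--Rabinowitz theorem \cite[\S8.3]{BT} applies at $\mu=0$. The non-zero odd solutions near $(0,0)$ therefore lie on an analytic curve $(\mu(s),\theta_s)$, where $\theta_s=s\sin t+o(s)$ is parameterised by its first sine coefficient. The symmetry $t\mapsto t+\pi$ shows that $\mu(s)$ is even.

Suppose that $\mu(s)\equiv0$. In the variable $x=t+\Ckh w(t)$ we have $dx/dt=|B|\cos\theta$ and $w_x=\tan\theta$. The equation becomes $(\sin\theta)_x=-(c+w)$, and so $(\sin\theta)_{xx}=-\tan\theta$. Integrating against $\sin x$ gives
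$$0=\int_0^{2\pi}(\tan\theta_s-\sin\theta_s)\sin x\,dx=\frac{3\pi}8s^3+o(s^3),$$
which is absurd. Hence $\mu(s)$ is non-zero and of one sign for all small $s\ne0$. If $\si$ has the opposite sign, these values are not of the form $\la^2/(2\si k)$ with $\la$ real, and every even solution near $(m,w)=(0,0)$ is laminar.
\end{rem}

\end{document}
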